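\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\KG}{KG}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A dimension-free Erd\H{o}s--Ko--Rado theorem for flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olarte, Santos, Spreer and Stump conjectured that in a pure flag complex without boundary, no intersecting family of facets is larger than the largest star. We prove this in all dimensions up to an absolute constant factor, and exactly when the maximum codegree is at most a small constant times the maximum degree.
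\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Kneser graph} $\KG(\mathcal H)$ of a set system $\mathcal H$ joins two members of $\mathcal H$ when they are disjoint. Its independent sets are the \emph{intersecting families}. The simplest of these are the \emph{stars}, each consisting of all members through one point. In 1961, Erd\H{o}s, Ko and Rado \cite{EKR} proved that a star is a largest intersecting family of $k$-subsets of $[n]$ when $n\ge 2k$. Kalai and Meagher (see \cite{Kalai}) conjectured that the same is true of the triangulations of a convex $n$-gon, viewed as sets of diagonals. Their conjecture led Molnar, Pohoata, Zheng and Zhu \cite{MPZZ} to show that the corresponding Kneser graph has chromatic number $n-2$, and Leader and Tan \cite{LT} have recently proved special cases of it.

This paper is about the general principle that is believed to lie behind the conjecture. A finite simplicial complex is \emph{flag} if its faces are the cliques of its graph. A pure complex is \emph{without boundary} if every face of codimension one lies in at least two facets. The complex of noncrossing diagonals of a polygon has both properties. So do all flag spheres and closed flag manifolds, all cluster complexes, and all finite spherical buildings. In 2017, Olarte, Santos, Spreer and Stump proposed the following.

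\begin{conj}[\cite{OSSS}]\label{conj:osss}
In every pure flag complex without boundary, some star is a largest intersecting family of facets.
\end{conj}

They proved it in dimensions at most three, and for families covered by the stars of two adjacent vertices. The case of complete multipartite graphs is covered by \cite{HST}. The other general intersection theorems for complexes address different ranges. Those of Borg \cite{Borg}, Woodroofe \cite{Woodroofe} and Kupavskii \cite{Kupavskii} concern faces at most half as large as a facet. Chv\'atal's conjecture, recently proved by Chang, Liu and Liu \cite{CLL} (see also \cite{EFF}), concerns the faces of all sizes at once.

For a complex $K$ and $1\le k\le \dim K+1$, let $K_k$ be the set of faces with $k$ vertices. Let $D_1$ be the largest number of members of $K_k$ through a vertex, and $D_2$ the largest number through two distinct vertices. Our main theorem establishes Conjecture~\ref{conj:osss} up to a constant factor, and does so for faces of every size.

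\begin{thm}\label{thm:main}
For every pure flag complex $K$ without boundary and every $k$,
\[
D_1\le \alpha(\KG(K_k))\le 700\,D_1 .
\]
More generally, if $\cF,\cG\subseteq K_k$ and every member of $\cF$ meets every member of $\cG$, then $|\cF||\cG|\le (700D_1)^2$.
\end{thm}

The bound $\alpha(\KG(K_k))\le kD_1$ is trivial, since an intersecting family is covered by the stars of the vertices of any one member. The content of the theorem is that the factor need not grow with $k$.

This fails without flagness. Replace each point of a projective plane of order $q$ by three vertices, and form a facet by choosing a line and two vertices from each of its points. The resulting complex has no boundary and any two of its facets meet, but a star contains only an $O(1/q)$ fraction of the facets.

A general flag complex has no symmetry to average over, and no natural order along which to shift. We use a random process instead. Starting from $\cF$ and $\cG$, it awards each vertex to one of the two families by a fair coin. The winner grows and the loser shrinks, in such a way that both sizes are martingales and at most one family is left at the end. Most of the work lies in bounding the variance of these martingales independently of the dimension, which we do by comparison with the heat flow on the flip graph.

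\subsection*{Stability and exact results}
The same process gives the sharp bound as soon as codegrees are a constant factor smaller than degrees.

\begin{thm}\label{thm:stab}
For every $\eta\in(0,1)$ there is an $\varepsilon>0$ with the following property. Let $K$ be a pure flag complex without boundary, and let $k$ be such that $D_2\le\varepsilon D_1$. Then for every intersecting family $\cF\subseteq K_k$, some vertex lies in all but at most $\eta D_1$ members of $\cF$.
\end{thm}

\begin{thm}\label{thm:exact}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $K$ be a pure flag complex without boundary, and let $k$ be such that $D_2\le\varepsilon_0D_1$. Then $\alpha(\KG(K_k))=D_1$, and every largest intersecting family is a star.
\end{thm}

For comparison, the usual covering argument requires $D_2<D_1/k^2$. Some hypothesis is needed for uniqueness: in a crosspolytope, any choice of one facet from each opposite pair is a largest intersecting family.

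Theorem~\ref{thm:exact} applies to the barycentric subdivision of every polytope of large dimension. Recall that a \emph{complete flag} of a polytope is a maximal chain of nonempty proper faces.

\begin{cor}\label{cor:flags}
There is a $d_0$ such that, in every convex polytope of dimension at least $d_0$, each largest family of complete flags that pairwise share a face consists of all the complete flags through one face.
\end{cor}

Our results stop short of Conjecture~\ref{conj:osss} itself. In particular, they say nothing new about the Kalai--Meagher conjecture, where a largest star already contains more than a quarter of the facets.

\subsection*{Outline}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:stab} those of Theorems~\ref{thm:stab} and~\ref{thm:exact} and Corollary~\ref{cor:flags}. In Section~\ref{sec:chi} we extend the main theorem of \cite{MPZZ} to simplicial polytopes of any dimension. Section~\ref{sec:final} lists open problems.

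\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Why a random partition is not enough}
A standard way to find two disjoint sets, used for instance in \cite{ALWZ}, is to split the ground set at random and show that each half is likely to contain a member of the family. This fails already for the $k$-dimensional crosspolytope, where a random half of the vertices contains a facet with probability $(3/4)^k$.

The random partition ignores the following consequence of flagness. If $u$ and $v$ are nonadjacent, then a face that meets both $\rho\cup\{u\}$ and $\rho\cup\{v\}$ must meet $\rho$. So a family that contains both sets has no need for $u$ or $v$. We will therefore hand out the vertices one at a time and update the families as we go.

Exchanging a vertex for a nonneighbor is also a basic tool in \cite{OSSS}. Our updates are local versions of the familiar step, used by Frankl and R\"odl \cite{FR}, of taking the union of two sections in one family and their intersection in the other.

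\subsection{Flip systems}
Fix a graph on a finite vertex set $V$. A \emph{nonneighbor} of $v$ is a vertex that is distinct from $v$ and not adjacent to it.

\begin{defn}
A \emph{flip system} is a finite set $\Omega$ together with a clique $\sigma(\omega)$ for each $\omega\in\Omega$ and an element $\omega^v\in\Omega$ for each $v\in\sigma(\omega)$, such that
\[
\sigma(\omega^v)=(\sigma(\omega)\setminus\{v\})\cup\{u\}
\quad\text{and}\quad (\omega^v)^u=\omega
\]
for some nonneighbor $u$ of $v$. Its \emph{flip graph} has vertex set $\Omega$ and edges $\{\omega,\omega^v\}$. We write $\Omega_v=\{\omega: v\in\sigma(\omega)\}$ and $D(\Omega)=\max_v|\Omega_v|$.
\end{defn}

For fixed $v$, the edges $\{\omega,\omega^v\}$ with $\omega\in\Omega_v$ form a matching. Indeed, $\omega^v\notin\Omega_v$, and $u$ is the only nonneighbor of $v$ in $\sigma(\omega^v)$, so $\omega^v$ determines $\omega$. Note also that $\Omega_z$, with the cliques $\sigma(\omega)\setminus\{z\}$, is again a flip system. We call it the \emph{link} of $z$.

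\begin{lem}\label{lem:cover}
If $K$ is a pure flag complex without boundary, then $K_k\times\{+,-\}$ can be made into a flip system over the graph of $K$, with $\sigma$ the projection to $K_k$.
\end{lem}

\begin{proof}
Fix a face $\rho$ with $k-1$ vertices, and let $U$ be the set of $v\notin\rho$ with $\rho\cup\{v\}\in K$. It suffices to find a permutation $\pi$ of $U$ that sends each vertex to a nonneighbor. We may then let $(\rho\cup\{v\},+)$ and $(\rho\cup\{\pi(v)\},-)$ be flips of each other, for all $\rho$ and $v$.

We check Hall's condition. Let $A\subseteq U$, and let $A_0$ consist of the vertices of $A$ with no nonneighbor in $A$. The clique $\rho\cup A_0$ lies in a facet $\tau$. For each $v\in A_0$, choose a second facet $(\tau\setminus\{v\})\cup\{v'\}$. Since $\tau\cup\{v'\}$ is not a clique, $v$ is the unique nonneighbor of $v'$ in $\tau$. Hence the vertices $v'$ are distinct and lie in $U\setminus A$. Together with $A\setminus A_0$, they give $|A|$ vertices of $U$ that each have a nonneighbor in $A$.
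\end{proof}

\subsection{A random process}\label{sec:process}
Let $\Omega$ be a flip system and let $g\colon\Omega\to[0,1]$. Write
\[
|g|=\sum_{\omega\in\Omega}g(\omega),\qquad |g|_v=\sum_{\omega\in\Omega_v}g(\omega).
\]
Set $\partial_vg(\omega)=\max(g(\omega)-g(\omega^v),0)$ for $\omega\in\Omega_v$, and $\partial_vg=0$ outside $\Omega_v$. We use three operations:
\begin{itemize}
\item $R_v^-$ replaces $g(\omega)$ by $\min(g(\omega),g(\omega^v))$ for every $\omega\in\Omega_v$;
\item $R_v^+$ replaces $g(\omega^v)$ by $\max(g(\omega),g(\omega^v))$ for every $\omega\in\Omega_v$;
\item $R_v^0g=\frac12(R_v^+g+R_v^-g)$.
\end{itemize}
Thus a pair $(g(\omega),g(\omega^v))=(x,y)$ is left alone if $x\le y$. If $x>y$, it becomes $(y,y)$, $(x,x)$ or $(\frac{x+y}2,\frac{x+y}2)$, respectively. All three operations preserve the pointwise order, and
\[
R_v^-g=g-\partial_vg,\qquad |R_v^\pm g|=|g|\pm|\partial_vg|,\qquad |R_v^0g|=|g|.
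\]

Give each $v\in V$ a Poisson clock of rate $1$ and a uniform sign $\xi_v\in\{+,-\}$, all independent. Starting from $g_0$, we obtain a process $(g_t)_{t\ge0}$ by the following rule.
\begin{quote}
At the first ring of the clock of $v$, apply $R_v^{\xi_v}$. At each later ring of that clock, apply $R_v^0$.
\end{quote}
A vertex is \emph{live} until its clock first rings, and $S_t$ denotes the set of live vertices at time $t$. We write $\E_t$ and $\PP_t$ for conditioning on the history up to time $t$.

The mass $|g_t|$ is a bounded martingale that jumps only at first rings. It therefore has a final value $|g_\infty|$, and we say that $g$ \emph{survives} if $|g_\infty|>0$. For every stopping time $T\le\infty$,
\begin{equation}\label{eq:qv}
\E\bigl(|g_T|-|g_0|\bigr)^2=\E\int_0^T\sum_{v\in S_t}|\partial_vg_t|^2\dd t .
\end{equation}

Let $\Omega'$ be a second flip system over the same graph. We say that $g\colon\Omega\to[0,1]$ and $h\colon\Omega'\to[0,1]$ \emph{cross-intersect in $S\subseteq V$} if $\sigma(\omega)\cap\sigma(\omega')\cap S\ne\emptyset$ whenever $g(\omega)>0$ and $h(\omega')>0$. We omit $S$ when $S=V$.

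\begin{lem}\label{lem:exclusion}
Suppose $g_0$ and $h_0$ cross-intersect, and run the two processes with the same clocks and opposite signs. Then $g_t$ and $h_t$ cross-intersect in $S_t$ for all $t$. In particular, at most one of them survives.
\end{lem}

\begin{proof}
Suppose $g$ and $h$ cross-intersect in the live set $S$ just before a ring of $v$. Any new element of either support has the form $\omega^v$ with $\omega$ in the old support, and $\sigma(\omega^v)\supseteq\sigma(\omega)\setminus\{v\}$. This settles the case $v\notin S$.

Now let $v\in S$. By symmetry, assume that the new pair is $(R_v^+g,R_v^-h)$. By the same observation, it is enough to show that $g$ and $R_v^-h$ cross-intersect in $S\setminus\{v\}$. Suppose that $g(\omega)>0$ and $R_v^-h(\omega')>0$, but $\sigma(\omega)\cap\sigma(\omega')\cap S=\{v\}$. Then $h((\omega')^v)>0$, so $\sigma(\omega)$ meets $\sigma((\omega')^v)$ in $S$. It can only do so in the nonneighbor of $v$ that replaced $v$. This is impossible, because $\sigma(\omega)$ is a clique containing $v$.

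The last assertion holds because $S_t$ is eventually empty.
\end{proof}

The later rings have no effect on the mass. They are there to make the expected motion linear. Let
\[
Lg(\omega)=\frac12\sum_{v\in\sigma(\omega)}\bigl(g(\omega)-g(\omega^v)\bigr),\qquad P_s=e^{-sL}.
\]
Then $L$ is half the Laplacian of the flip graph, and $P_s$ is a symmetric doubly stochastic matrix. An edge on which $g$ is not constant is averaged by exactly one of the operations $R_v^0$. Hence
\begin{equation}\label{eq:heat}
\sum_{v\in V}(R_v^0g-g)=-Lg,\qquad\text{and so}\qquad \E_t\,g_{t+s}=P_sg_t .
\end{equation}

Each element of $\Omega_v$ has exactly one neighbor outside $\Omega_v$, so $L\one_{\Omega_v}\le\frac12\one_{\Omega_v}$. For $p\ge0$ this gives $\frac{\mathrm d}{\mathrm ds}|P_sp|_v\ge-\frac12|P_sp|_v$. Taking $p=\partial_vg$, we get
\begin{equation}\label{eq:retain}
|P_s\partial_vg|_v\ge e^{-s/2}|\partial_vg| .
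\end{equation}

\subsection{An energy estimate}\label{sec:energy}
Cauchy--Schwarz gives $|\partial_vg|^2\le D(\Omega)\sum_\omega\partial_vg(\omega)^2$. This is too wasteful to insert into \eqref{eq:qv}: the sum over $v$ is an edge boundary, which can be as large as $k|g|$. By \eqref{eq:retain}, however, we may first run the heat flow on $\partial_vg$ for a bounded time. We will show that this removes the dependence on $k$.

Let the pair $(\varphi(x),\kappa)$ be one of
\[
(x^2,\,0),\qquad ((1-x)^2,\,0),\qquad (x^{3/2},\,\tfrac12).
\]
Only the first is needed for Theorem~\ref{thm:main}. For functions $p,g\ge0$ with $p$ vanishing wherever $g$ does, put
\[
\|p\|_g^2=\sum_{\omega:\,g(\omega)>0}\frac{p(\omega)^2}{g(\omega)^\kappa}.
\]
For $\kappa=0$ this is the square of the Euclidean norm. If $p$ and $g$ are random, then pointwise $(\E p)^2\le\E[p^2/g^\kappa]\,\E[g^\kappa]\le\E[p^2/g^\kappa]\,(\E g)^\kappa$. Therefore
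\begin{equation}\label{eq:jensen}
\|\E p\|_{\E g}^2\le\E\|p\|_g^2 .
\end{equation}

\begin{lem}\label{lem:energy}
Let $\Phi=\sum_\omega\varphi(g_0(\omega))$ and
\[
W=\int_3^4\!\!\int_0^\infty\E\sum_{v\in S_t}\|P_s\partial_vg_t\|_{P_sg_t}^2\dd t\dd s .
\]
Then $W\le22\,\Phi$ if $\kappa=0$, and $W\le250\,\Phi$ if $\kappa=\frac12$.
\end{lem}

\begin{proof}
Each summand is at most $|\Omega|$ and $\PP(v\in S_t)=e^{-t}$, so $W$ is finite. We will compare it with
\begin{align*}
J&=\int_0^\infty\E\sum_{v\notin S_t}\|\partial_vg_t\|_{g_t}^2\dd t,\\
I&=\int_3^4\!\!\int_0^\infty\E\sum_{v\in V}\|\partial_vP_sg_t\|_{P_sg_t}^2\dd t\dd s .
\end{align*}

Let $(b,c)=(2,\frac12)$ if $\kappa=0$, and $(b,c)=(\frac32,\frac3{16})$ if $\kappa=\frac12$. For $0\le y<x\le1$ we have
\begin{align}
\varphi(x)+\varphi(y)-2\varphi\bigl(\tfrac{x+y}2\bigr)&\ge c\,(x-y)^2/x^\kappa,\label{eq:a}\\
\varphi(y)-\varphi(x)-\varphi'(x)(y-x)&\ge 2c\,(x-y)^2/x^\kappa,\label{eq:b}\\
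(\varphi'(x)-\varphi'(y))(x-y)&\le b\,(x-y)^2/x^\kappa.\label{eq:c}
\end{align}
For $\kappa=0$ these are identities. For $\kappa=\frac12$, the first two follow from $\varphi''\ge4c/\sqrt x$ on $(0,x]$, and the third from $\sqrt x-\sqrt y\le(x-y)/\sqrt x$.

\smallskip
\textbf{Step 1: bounding $J$.}
Consider $\sum_\omega\varphi(g_t(\omega))$. At a first ring its expected change is zero, since a pair $(x,y)$ that moves becomes $(x,x)$ or $(y,y)$ with equal probability. At a later ring of $v$ it drops by at least $c\|\partial_vg\|_g^2$, by \eqref{eq:a}. It is thus a nonnegative supermartingale, and
\begin{equation}\label{eq:step1}
cJ\le\Phi .
\end{equation}

\smallskip
\textbf{Step 2: bounding $W$ by $I$.}
Fix $s$ and let $\Psi(g)=\sum_\omega\varphi(P_sg(\omega))$. Since $P_s$ is doubly stochastic and $\varphi$ is convex, Step 1 gives $0\le\E\Psi(g_t)\le\Phi$.

We estimate the expected rate of change of $\Psi$ at a state $g$ with live set $S$. Write $G=P_sg$. A jump from $g$ to $g+\delta$ changes $\Psi$ by $\langle\varphi'(G),P_s\delta\rangle$ plus a nonnegative remainder. By \eqref{eq:heat}, the linear terms contribute $-\langle\varphi'(G),LG\rangle$ to the rate. By \eqref{eq:c},
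\begin{align*}
\langle\varphi'(G),LG\rangle
&=\frac12\sum_{\{\omega,\omega'\}}\bigl(\varphi'(G(\omega))-\varphi'(G(\omega'))\bigr)\bigl(G(\omega)-G(\omega')\bigr)\\
&\le\frac b2\sum_{v\in V}\|\partial_vG\|_G^2,
\end{align*}
where the first sum is over the edges of the flip graph. For each $v\in S$, the jump $\delta=-\partial_vg$ occurs at rate $\frac12$, and by \eqref{eq:b} its remainder is at least $2c\|P_s\partial_vg\|_G^2$. So the expected rate of change is at least
\[
c\sum_{v\in S}\|P_s\partial_vg\|_G^2-\frac b2\sum_{v\in V}\|\partial_vG\|_G^2 .
\]
Integrating over $t$ and then over $s$ yields
\begin{equation}\label{eq:step2}
cW\le\Phi+\frac b2\,I .
\end{equation}

\smallskip
\textbf{Step 3: bounding $I$ by $J$ and a small multiple of $W$.}
Here we exchange the order of $\partial_v$ and $P_s$. The estimate plays the part of a Bakry--\'Emery gradient bound \cite{BE}. We assume nothing about curvature, and the resulting error is charged to $J$.

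Fix $t$ and $s$, and write $G=P_sg_t=\E_tg_{t+s}$. Since $\partial_vg(\omega)$ is a convex function of $g$, we have $\partial_vG\le\E_t\partial_vg_{t+s}$. We split this expectation according to whether $v$ is live at time $t+s$. Let
\[
X_v=\E_t\bigl[\one_{v\notin S_{t+s}}\,\partial_vg_{t+s}\bigr].
\]

If $v\in S_t$, then $v$ is still live at time $t+s$ with probability $e^{-s}$. Conditioned on this event, $g_{t+r}$ for $0\le r\le s$ is distributed as the process $f_r$ that starts from $g_t$, with live set $S_t$, and has the clock of $v$ switched off. Let $f_r^-$ undergo the same operations as $f_r$, but start from $R_v^-g_t$. Write $\E'$ for the expectation over these operations. Monotonicity gives $f_r^-\le f_r$, and hence $\partial_vf_s\le\partial_vf_s^-+(f_s-f_s^-)$. Therefore
\[
\partial_vG\le X_v+Y_v+Z_v,\quad\text{where}\quad
Y_v=e^{-s}\,\E'\partial_vf_s^-,\quad Z_v=e^{-s}\,\E'(f_s-f_s^-).
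\]
For $v\notin S_t$ the same inequality holds with $Y_v=Z_v=0$. We treat the three terms in turn.

\emph{The term $X_v$.} By \eqref{eq:jensen},
\[
\|X_v\|_G^2\le\E_t\bigl[\one_{v\notin S_{t+s}}\|\partial_vg_{t+s}\|_{g_{t+s}}^2\bigr].
\]
It follows that
\begin{equation}\label{eq:X}
\int_3^4\!\!\int_0^\infty\E\sum_v\|X_v\|_G^2\dd t\dd s\le J .
\end{equation}

\emph{The term $Y_v$.} The function $f_s^-$ is distributed as the state of the true process at time $t+s$, given that $v$ first rings at time $t$, has sign $-$, and does not ring again by time $t+s$. The contribution of these histories to $J$ shows that
\[
\int_0^\infty\!\!\int_0^\infty\frac{e^{-s}}2\,\E\sum_{v\in S_t}\E'\|\partial_vf_s^-\|_{f_s^-}^2\dd t\dd s\le J .
\]
On the other hand, $G\ge e^{-s}\E'f_s\ge e^{-s}\E'f_s^-$, so \eqref{eq:jensen} gives
\[
\|Y_v\|_G^2\le e^{-(2-\kappa)s}\,\E'\|\partial_vf_s^-\|_{f_s^-}^2 .
\]
Combining the last two displays, we obtain
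\begin{equation}\label{eq:Y}
\int_3^4\!\!\int_0^\infty\E\sum_v\|Y_v\|_G^2\dd t\dd s\le2e^{-3(1-\kappa)}J .
\end{equation}

\emph{The term $Z_v$.} Let $z_r=\E'(f_r-f_r^-)$, so that $z_0=\partial_vg_t$. Each coordinate is fixed by at least one of the monotone maps $R_v^+$ and $R_v^-$. Hence $R_v^0f_r-R_v^0f_r^-\ge\frac12(f_r-f_r^-)$. Removing the term of $v$ from the sum in \eqref{eq:heat}, we find
\[
\frac{\mathrm dz_r}{\mathrm dr}=-Lz_r+z_r-\E'\bigl(R_v^0f_r-R_v^0f_r^-\bigr)\le-Lz_r+\frac12z_r .
\]
The entries of $P_{s-r}$ are nonnegative, so $e^{-r/2}P_{s-r}z_r$ is nonincreasing in $r\in[0,s]$. Thus $z_s\le e^{s/2}P_sz_0$, which says that $Z_v\le e^{-s/2}P_s\partial_vg_t$. Consequently
\begin{equation}\label{eq:Z}
\int_3^4\!\!\int_0^\infty\E\sum_v\|Z_v\|_G^2\dd t\dd s\le e^{-3}W .
\end{equation}

Since $(X_v+Y_v+Z_v)^2\le3(X_v^2+Y_v^2+Z_v^2)$, inequalities \eqref{eq:X}--\eqref{eq:Z} give
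\begin{equation}\label{eq:step3}
I\le3\bigl(1+2e^{-3(1-\kappa)}\bigr)J+3e^{-3}W .
\end{equation}

\smallskip
We now combine \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}. For $\kappa=0$ they give
\[
W\le\bigl(2+12(1+2e^{-3})\bigr)\Phi+6e^{-3}W\le15.2\,\Phi+0.3\,W,
\]
and for $\kappa=\frac12$ they give
\[
W\le\bigl(\tfrac{16}3+64(1+2e^{-3/2})\bigr)\Phi+12e^{-3}W\le98\,\Phi+0.6\,W .
\]
As $W$ is finite, the lemma follows.
\end{proof}

\subsection{Completing the proof}
From now on, $C=700$.

\begin{prop}\label{prop:var}
For every flip system $\Omega$ and every $g_0\colon\Omega\to[0,1]$,
\[
\E\bigl(|g_\infty|-|g_0|\bigr)^2\le C\,D(\Omega)\min\bigl(|g_0|,\,|\Omega|-|g_0|\bigr).
\]
If $|g_0|>0$, then $g$ survives with probability at least $|g_0|/(|g_0|+CD(\Omega))$.
\end{prop}

\begin{proof}
Take $\kappa=0$. By \eqref{eq:retain} and Cauchy--Schwarz,
\[
e^{-s}|\partial_vg|^2\le D(\Omega)\,\|P_s\partial_vg\|_{P_sg}^2 .
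\]
We integrate over $s\in[3,4]$ and apply \eqref{eq:qv} and Lemma~\ref{lem:energy} to get
\[
(e^{-3}-e^{-4})\,\E\bigl(|g_\infty|-|g_0|\bigr)^2\le22\,D(\Omega)\,\Phi .
\]
Here $22/(e^{-3}-e^{-4})<700$. The two choices of $\varphi$ give $\Phi\le|g_0|$ and $\Phi\le|\Omega|-|g_0|$, which proves the first claim. The second follows from $\PP(|g_\infty|>0)\ge(\E|g_\infty|)^2/\E|g_\infty|^2$.
\end{proof}

\begin{prop}\label{prop:cross}
If $g\colon\Omega\to[0,1]$ and $h\colon\Omega'\to[0,1]$ cross-intersect, then
\[
|g||h|\le C^2D(\Omega)D(\Omega').
\]
\end{prop}

\begin{proof}
We may assume that $|g|,|h|>0$. Lemma~\ref{lem:exclusion} and Proposition~\ref{prop:var} give
\[
\frac{|g|}{|g|+CD(\Omega)}+\frac{|h|}{|h|+CD(\Omega')}\le1,
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The flip system of Lemma~\ref{lem:cover} has $D(\Omega)=2D_1$. Applying Proposition~\ref{prop:cross} to the indicators of $\cF\times\{+,-\}$ and $\cG\times\{+,-\}$ gives $|\cF||\cG|\le(CD_1)^2$. The case $\cF=\cG$ is the upper bound on $\alpha(\KG(K_k))$, and a largest star gives the lower bound.
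\end{proof}

\section{Stability and Exact Results}\label{sec:stab}

\subsection{Preliminary remarks}
Let $\Omega$ be the flip system of Lemma~\ref{lem:cover} and put $D=D(\Omega)=2D_1$. We assume that $D_2\le\varepsilon D_1$, so that $|\Omega_u\cap\Omega_v|\le\varepsilon D$ for $u\ne v$. Let $f$ be the indicator of $\cF\times\{+,-\}$, where $\cF$ is intersecting.

Suppose $g,h\colon\Omega\to[0,1]$ cross-intersect. Then the restriction of $g$ to the link of $v$ cross-intersects $h\one_{\Omega\setminus\Omega_v}$. So Proposition~\ref{prop:cross} gives
\begin{equation}\label{eq:sep}
|g|_v\,\bigl(|h|-|h|_v\bigr)\le C^2\varepsilon D^2 .
\end{equation}

When both masses are of order $D$, this says that a star carries either very little of both functions or nearly all of both. The process cannot jump from the first situation to the second. As long as all stars carry little mass, the case $\kappa=\frac12$ of Lemma~\ref{lem:energy} will show that the variance is too small for either function to die out.

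\subsection{Proof of Theorem \ref{thm:stab}}
Let $M=2C^2/\eta$. Choose $\theta>0$ with $250e^4C\sqrt\theta\le\eta^2/32$, and let $m=\lceil2M/\theta\rceil$. Put $\beta=4C^2\varepsilon/\eta$, and take $\varepsilon$ so small that
\[
\varepsilon\le\theta/m,\qquad \beta\le\min(\eta/8,\theta/2),\qquad 8m\beta^2/\theta\le\eta^2/32 .
\]

Suppose for a contradiction that $|f|-|f|_v>\eta D$ for every $v$. By Theorem~\ref{thm:main}, we then have $\eta D<|f|\le CD$. Run the two processes of Lemma~\ref{lem:exclusion} from $g_0=h_0=f$, and let $T$ be the first time at which $\min(|g_t|,|h_t|)<\eta D/2$. This time is almost surely finite, since at most one process survives. By symmetry, $|g_T|<\eta D/2$ with probability at least $\frac12$. Thus
\begin{equation}\label{eq:lower}
\E\bigl(|g_T|-|f|\bigr)^2\ge\eta^2D^2/8 .
\end{equation}

We claim that for all $t<T$ and $v\in V$,
\begin{equation}\label{eq:light}
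|g_t|\le MD,\qquad |g_t|_v\le\beta D,\qquad |h_t|_v\le\beta D .
\end{equation}
The first bound follows from Proposition~\ref{prop:cross}. The other two hold at time $0$ by \eqref{eq:sep}, and we prove them by induction over the rings. A ring of $u$ increases $|g|_v$ by at most $|\partial_ug|\le|g|_u$, and likewise for $h$. So just after a ring, $|g|_v$ and $|h|_v$ are at most $2\beta D\le\eta D/4$. If the ring occurs before $T$, then $|h|-|h|_v\ge\eta D/4$, and \eqref{eq:sep} restores the bound $|g|_v\le\beta D$. The same argument applies to $h$, which proves the claim.

Now fix $s\in[3,4]$, and call $v$ \emph{heavy} at time $t$ if $|P_sg_t|_v>\theta D$. We first bound the contribution of the heavy vertices to \eqref{eq:qv}.

At each time $t<T$ there are fewer than $m$ heavy vertices. Otherwise, summing $P_sg_t$ over the union of $m$ of their stars would give
\[
|g_t|=|P_sg_t|>m\theta D-\binom m2\varepsilon D\ge\frac{m\theta D}2\ge MD .
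\]
Moreover, if $v$ is heavy at a time $t<T$, then by \eqref{eq:heat} and \eqref{eq:light},
\[
\theta D<\E_t|g_{t+s}|_v\le\beta D+D\,\PP_t(T\le t+s),
\]
so $\PP_t(T\le t+s)\ge\theta/2$. The expected amount of time before $T$ during which some vertex is heavy is therefore at most
\[
\frac2\theta\int_0^\infty\PP(t<T\le t+s)\dd t\le\frac{2s}\theta\le\frac8\theta .
\]
Before $T$ we also have $|\partial_vg_t|\le|g_t|_v\le\beta D$. Hence the heavy vertices contribute at most $8m\beta^2D^2/\theta\le\eta^2D^2/32$ to \eqref{eq:qv}.

For the remaining vertices, take $\kappa=\frac12$. If $v$ is not heavy, then Cauchy--Schwarz gives $\sum_{\omega\in\Omega_v}P_sg_t(\omega)^{1/2}\le\sqrt\theta\,D$. By \eqref{eq:retain} and Cauchy--Schwarz again,
\[
|\partial_vg_t|^2\le e^4\,|P_s\partial_vg_t|_v^2\le e^4\sqrt\theta\,D\,\|P_s\partial_vg_t\|_{P_sg_t}^2 .
\]
We insert both estimates into \eqref{eq:qv}, average over $s\in[3,4]$, and apply Lemma~\ref{lem:energy} with $\Phi=|f|\le CD$. This gives
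\[
\E\bigl(|g_T|-|f|\bigr)^2\le\frac{\eta^2D^2}{32}+250e^4C\sqrt\theta\,D^2\le\frac{\eta^2D^2}{16},
\]
contradicting \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
Let $\eta=1/(16(C+1))$, and let $\varepsilon=\varepsilon_0\le\eta/C$ be small enough for Theorem~\ref{thm:stab}. Suppose that $|\cF|\ge D_1$, that is, $|f|\ge D$. By Theorem~\ref{thm:stab}, there is a vertex $z$ with $|f|-|f|_z=\gamma D$ for some $\gamma\in[0,\eta]$. It suffices to show that $\gamma=0$, since $\cF$ is then contained in a star and is at least as large as that star.

Assume that $\gamma>0$. Let $g_0$ be the restriction of $f$ to the link of $z$, and let $h_0=f\one_{\Omega\setminus\Omega_z}$. These functions cross-intersect. Run the two processes of Lemma~\ref{lem:exclusion}, the first on the link and the second on $\Omega$. By Proposition~\ref{prop:var}, $h$ survives with probability at least $\gamma/(\gamma+C)\ge\gamma/(C+1)$.

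Let $n=|\Omega_z|$. We have $(1-\gamma)D\le|g_0|\le n\le D$, so $n\ge D/2$ and $n-|g_0|\le\gamma D$. Every star of the link has size at most $\varepsilon D$, so Proposition~\ref{prop:var} gives
\[
\E\bigl(n-|g_\infty|\bigr)^2\le(\gamma D)^2+C\varepsilon D\cdot\gamma D\le2\eta\gamma D^2 .
\]
By Markov's inequality, $g$ fails to survive with probability at most $8\eta\gamma=\gamma/(2(C+1))$. Thus both processes survive with positive probability, contradicting Lemma~\ref{lem:exclusion}. \qed

\subsection{Proof of Corollary \ref{cor:flags}}
To bound the codegrees we use the classical construction of Petrie polygons.

\begin{lem}\label{lem:petrie}
Each nonempty proper face of an $(r-1)$-dimensional polytope $Q$ lies in at most a $1/r$ fraction of the complete flags of $Q$.
\end{lem}

\begin{proof}
Write a complete flag as $F=(\emptyset=F_0\subset F_1\subset\dots\subset F_r=Q)$. Put $F_0'=\emptyset$ and $F_r'=Q$. For $i=1,\dots,r-1$ in turn, let $F_i'$ be the face other than $F_i$ that lies strictly between $F_{i-1}'$ and $F_{i+1}$. The map $F\mapsto F'$ is a composition of involutions, so it permutes the complete flags. By averaging, it suffices to show that any $r$ consecutive iterates pairwise share no nonempty proper face.

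For $1\le i<r$ we have $F_i\cap F_i'=F_{i-1}'$. By induction, $F_i'$ does not contain the vertex $F_1$. Hence $F_{i+1}=F_1\vee F_i'$, the join being taken in the face lattice. Let $F^{(j)}$ be the $j$th iterate of $F$, and let $w_j=F_1^{(j)}$. It follows that
\[
F_i^{(j)}=w_j\vee w_{j+1}\vee\dots\vee w_{j+i-1}\qquad(1\le i\le r).
\]
In particular, $F_\ell$ does not contain $w_\ell$ when $\ell<r$. Now let $1\le i,j<r$ and $\ell=\max(i,j)$. Then $w_\ell$ lies in $F_i^{(j)}$ but not in $F_i$, so these faces differ.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flags}]
Let $Q$ be a $d$-polytope. The chains of its nonempty proper faces form a pure flag complex without boundary, whose facets are the complete flags. Consider two such faces $A\subsetneq B$, of dimensions $a-1$ and $b-1$. The intervals $[\emptyset,B]$ and $[A,Q]$ are face lattices of polytopes of dimensions $b-1$ and $d-a$. By Lemma~\ref{lem:petrie}, the number of complete flags through both $A$ and $B$ is at most $D_1/b$, and also at most $D_1/(d+1-a)$. The two denominators sum to at least $d+2$, so $D_2\le2D_1/(d+2)$. Theorem~\ref{thm:exact} applies once $d\ge2/\varepsilon_0$.
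\end{proof}

\section{Remarks on the Chromatic Number in Higher Dimensions}\label{sec:chi}

The authors of \cite{MPZZ} ask whether their theorem extends to triangulations of a $d$-polytope $Q$. They find obstructions when adjacency is defined through the facets of the secondary polytope. We point out that a different definition gives an exact answer.

Let $\cT(Q)$ be the set of triangulations of $Q$ without new vertices, and identify each with the set of its simplices that meet the interior of $Q$. For a polygon with at least four vertices, $\KG(\cT(Q))$ is the graph of \cite{MPZZ}, since two triangulations with a common triangle have a common diagonal.

\begin{thm}\label{thm:chi}
If $Q$ is a $d$-polytope with $n$ vertices, then $\chi(\KG(\cT(Q)))\ge n-d$. Equality holds if some facet of $Q$ is a simplex.
\end{thm}

As in \cite{MPZZ}, we work on the sphere of height functions. We use the closed form of the Lyusternik--Schnirelmann theorem \cite{Matousek}: if $m$ closed sets cover $S^{m-1}$, then one of them contains two antipodal points.

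\begin{proof}
If a facet is a simplex, color each triangulation by its unique $d$-simplex containing that facet. This is a proper coloring with at most $n-d$ colors.

For the lower bound, we may assume that $m=n-d-1\ge1$. Consider any coloring with $m$ colors. Let $X$ be a complement of the affine functions in the space of real functions on the vertices of $Q$, so that $\dim X=m$. For $\psi\in X$ and $T\in\cT(Q)$, let $\psi_T$ be the extension of $\psi$ to $Q$ that is affine on each simplex of $T$.

Let $A_i$ be the set of unit vectors $\psi\in X$ such that $\psi_T$ is concave for some $T$ of color $i$. These sets are closed. They cover the sphere, because the subdivision of $Q$ given by the upper hull of $\psi$ can be refined to a triangulation without new vertices \cite{DRS}. Hence there are a nonzero $\psi\in X$ and triangulations $T,T'$ of the same color such that $\psi_T$ is concave and $\psi_{T'}$ is convex.

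The function $\psi_T-\psi_{T'}$ is concave and vanishes at the vertices of $Q$, so it is nonnegative. It is not identically zero, as $\psi$ is not affine. By concavity, it is positive throughout the interior of $Q$. But it vanishes on every simplex common to $T$ and $T'$. So $T$ and $T'$ are adjacent, and the coloring is not proper.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:final}

\subsection{The constant}
We have not optimized the constant $700$, and the value of $\varepsilon_0$ given by our proof is very small. By Theorems~\ref{thm:main} and~\ref{thm:exact}, a counterexample to Conjecture~\ref{conj:osss} could beat the largest star only by a bounded factor, and would contain an edge lying in more than $\varepsilon_0D_1$ facets. This is the regime of the crosspolytope and the associahedron. Can the spectral method of \cite{CLL,EFF}, which gives the sharp constant in Chv\'atal's conjecture, be adapted to flip systems?

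\subsection{Larger intersections}
Suppose that any two members of $\cF\subseteq K_k$ share at least $t$ vertices. The exact analogue of Conjecture~\ref{conj:osss} fails already for $t=2$, as shown in \cite{OSSS}. Is $|\cF|$ nevertheless at most $C_t$ times the largest number of members of $K_k$ through $t$ given vertices, with $C_t$ depending only on $t$?

\end{document}
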